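\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Identification from time order under unmeasured confounding with multiple treatments and multiple outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimated health effects of air pollution mixtures are vulnerable to unmeasured confounding. With multiple treatments and multiple outcomes, a factor model bounds the bias, but the bounds are often wide. We determine what can be learned when units are observed over several periods and the only exclusion restriction is that treatments do not affect earlier outcomes. The confounders may have any distribution with finite variance, and the outcomes may depend nonlinearly on the whole history of treatments and confounders. We derive the exact identification region for the counterfactual distributions, a necessary and sufficient condition for it to be a single point, and closed-form sharp bounds for same-period effects. When the factors behind the treatments also appear in the outcomes, all effects at all lags are point identified under a rank condition on the treatment process. The condition is necessary for continuously distributed confounders, and it holds generically with one additional period of data. It fails in the serially independent model on which existing bounds rest. We also prove identification without a factor model for the outcomes, and give a root-$n$ estimator for linear effects.
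\end{abstract}

\section{Introduction}

Air quality regulation relies on observational estimates of how several pollutants affect several diseases. Communities with high exposure differ from other communities in ways that are not all recorded, and these differences change over time. The traditional response is sensitivity analysis, which asks how strong a hidden variable would have to be to alter a conclusion (Cornfield et al., 1959; Cinelli and Hazlett, 2020). A more ambitious hope is that the dependence among many exposures and many outcomes exposes the hidden variables well enough to remove the bias.

Wang and Blei (2019) pursued this hope for multiple treatments. D'Amour (2019) showed that a known factor model for the treatments does not suffice, because the copula between the confounder and the outcome remains free. Zheng et al.\ (2021) built a sensitivity analysis on that copula. Kang et al.\ (2023) imposed a factor model on both treatments and outcomes and obtained bounds that need no sensitivity parameters. Point identification has been reached by adding auxiliary variables or a majority of null treatments (Miao et al., 2023), a parametric model for a binary outcome (Kong et al., 2022), or a categorical confounder (Zhou et al., 2024; Saha et al., 2026). For panel data, Wu and Franks (2025) identify effects when a confounder of fixed total dimension enters linearly and enough exposures lie outside each outcome's interference neighborhood.

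A separate literature uses time. Future exposures have served as negative controls (Flanders et al., 2017), sometimes paired with past outcomes (Miao et al., 2018). Nonparametric results in this area use Markov or similar restrictions on serial dependence (Hu and Shum, 2012; Deaner, 2018), or two sets of proxies that are each rich enough for the confounders (Ying et al., 2023). Hochsprung et al.\ (2025) give sufficient conditions in linear autoregressions with a known lag structure. Bica et al.\ (2020) fit factor models to multiple treatments over time, relying on a substitute confounder computed from the observed data.

In this paper, we solve the identification problem for a longitudinal factor confounding model in which new confounders arrive in every period and neither lags nor interactions are restricted. Theorem \ref{thm:set} gives the exact identification region and characterizes point identification. Theorem \ref{thm:bounds} gives sharp bounds for same-period effects, with the bias bound of Kang et al.\ as the one-period Gaussian case. Our main conclusion is Theorem \ref{thm:point}, together with Proposition \ref{prp:generic}: if treatments and outcomes share their factors, then for almost every pattern of serial correlation in the treatment errors, time order identifies all counterfactual distributions before the final period. This holds with as few as three treatments and three outcomes, and with latent positivity intact. Theorem \ref{thm:free} removes the outcome factor model. The closest earlier result is the auxiliary variable theorem of Miao et al.\ (2023), which contains the idea needed for the first period. Later periods require a further argument, because future treatments need not be a complete proxy for the history of the confounders.

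\section{Motivating study of the health effects of air pollution}
\label{sec:motivation}

Kang et al.\ (2023) analyze six exposures and five hospitalization rates in 30,448 zip codes over seventeen years. They stack the years, and find that factor confounding alone leaves every plausible effect inside the bounds. They list the use of the repeated observations as a direction for future work.

To see what those observations contain, let a scalar confounder $U_s$ act on the vector of exposures in year $s$ through
\begin{equation}\label{eq:ar}
T_s=bU_s+\epsilon_s,\qquad \epsilon_s=A\epsilon_{s-1}+\xi_s,\qquad \epsilon_0=0 .
\end{equation}
Here $A$ is diagonal, and $\epsilon_s$ represents sources specific to each pollutant. If these sources differ in persistence, so that $Ab$ is not proportional to $b$, there is a vector $p$ with $p^\top b=0$ and $p^\top Ab=-1$. Then
\[
p^\top(T_{s+1}-AT_s)=U_s+p^\top\xi_{s+1}.
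\]
Next year's exposures thus measure this year's confounder, with an error that is independent of the confounders and of all data up to year $s$. Having multiple treatments identifies the distribution of that error.

The same device does not handle $U_{s-1}$. Its measurement error involves $\xi_s$, which affects the outcome in year $s$ through $T_s$. However, $U_{s-1}$ has already left a trace in the outcomes of year $s-1$, and the device applied one year earlier tells us how to read that trace. Having multiple outcomes separates the trace from noise. Future treatments therefore account for the current confounder, and past outcomes account for the earlier ones.

\section{Notation and estimands}

We observe independent copies of $(T,Y)$, which stack treatments $T_s\in\mathbb R^k$ and outcomes $Y_s\in\mathbb R^q$ over periods $s=1,\dots,S$. Subscripts such as $T_{\le s}$ and $T_{>s}$ select periods. Superscripts select series, so $T^j$ is the path of treatment $j$ and $T^I$ collects the paths in a set $I$. A matrix is \emph{triangular} if it is block lower triangular with respect to time. A random vector is \emph{light-tailed} if its moment generating function is finite near zero. All functions are Borel measurable. We omit treatment intercepts and baseline covariates.

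Let $Y(t)$ be the potential outcome path under treatment path $t$. We assume that $Y=Y(T)$ and that $Y_s(t)$ depends only on $t_{\le s}$. Our target is the \emph{counterfactual law at horizon $H$}, defined as the collection
\[
\text{law of }\big(T,\;Y_{\le H}(t)\big),\qquad\text{for almost every } t .
\]
It determines the population average treatment effects $E[a^\top Y_s(t_1)-a^\top Y_s(t_2)]$ for $s\le H$ and almost all paths $t_1,t_2$, whenever they exist. It also determines quantile effects and effects on the treated.

\section{Partial identification and factor confounding}

\subsection{Factor models with longitudinal treatments and outcomes}

\begin{assumption}[Treatment model]\label{asm:t}
The treatments satisfy $T=BU+\Psi\xi$. The factors $U_s\in\mathbb R^m$ have mean zero and finite variance. The matrices $B$ and $\Psi$ are triangular, every block of $\Psi$ is diagonal, and $\Psi_{ss}=I$. The coordinates of $\xi$ are independent of each other and of $U$. They have mean zero, are light-tailed, and have everywhere positive densities.
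\end{assumption}

This includes every model whose treatment errors are independent nondegenerate Gaussian processes. Neither $U$ nor the errors need be stationary.

\begin{assumption}[Outcome model]\label{asm:y}
The potential outcomes satisfy
\[
Y(t)=M(t)+\eta,\qquad M(t)=g(t)+\Gamma V(t),\qquad V_s(t)=v_s(t_{\le s},W)\in\mathbb R^{\ell},
\]
where $g_s$ depends only on $t_{\le s}$, $\Gamma$ is triangular, and $W$ is a latent vector of any dimension that includes $U$. The vectors $W,\xi,\eta^1,\dots,\eta^q$ are mutually independent, $\eta$ is light-tailed with mean zero, and $g(T)$ and $V(T)$ have finite variance.
\end{assumption}

Write $M=M(T)$ and $V=V(T)$. The functions $g_s$ and $v_s$ are arbitrary, so the outcome factors may respond to treatment and may contain interactions between treatments and confounders at any lag. Each $\eta^i$ may be serially dependent.

\begin{assumption}[Factor confounding]\label{asm:f}
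\hfill
\begin{enumerate}
\item $\Cov(U)$ is nonsingular. For each treatment $j$, there are disjoint sets $I,I'$, each containing $m$ other treatments, such that $B^I_{ss}$ and $B^{I'}_{ss}$ are invertible for every $s$.
\item $\Cov(V-E[V\mid T])$ is nonsingular, and $\Gamma$ satisfies the same row condition with $\ell$ in place of $m$.
\end{enumerate}
\end{assumption}

The row condition is that of Anderson and Rubin (1956), also used by Kang et al.\ (2023). Their setting corresponds to $S=1$, Gaussian latent variables and treatment errors, and $V(t)$ free of $t$.

We treat $m,\ell\ge1$ as known. A \emph{model} is any specification satisfying Assumptions \ref{asm:t}--\ref{asm:f}, and two models are \emph{equivalent} if they give the same law of $(T,Y)$. The identification region of a quantity is its set of values over the models equivalent to the true one.

It is convenient to remove the serial correlation from the treatment errors. Define
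\[
Z=\Psi^{-1}T=C+\xi,\qquad C=KU,\qquad K=\Psi^{-1}B .
\]
Then $Z_{\le s}$ and $T_{\le s}$ determine each other. The matrix $K$ is triangular with injective diagonal blocks $B_{ss}$, so $C$ and $U$ also determine each other. For $0\le r\le S$ and $1\le s\le r+1$, let
\[
P_{s,r}=\text{law of }\big(Z_{\le r},\,C_{\ge s},\,M_{\le r}\big).
\]

\begin{proposition}\label{prp:basic}
Under Assumptions \ref{asm:t}--\ref{asm:f}, the matrix $\Psi$, the laws of $\xi$ and $\eta$, and the laws $P_{r+1,r}$ for $0\le r\le S$ are identified. Two equivalent models have the same counterfactual law at horizon $H$ if and only if they have the same $P_{1,H}$.
\end{proposition}

All proofs are in Appendix \ref{sec:proofs}. The data thus give $P_{r+1,r}$, causal inference requires $P_{1,H}$, and it remains to describe how one passes from the former to the latter.

\subsection{The exact identification region}

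For $1\le s\le r\le S$, set
\[
D_{s,r}=\big(Z_{\le r},\,C_{>s},\,M_{<r}\big),
\]
so that $P_{s,r}$ is the law of $(D_{s,r},C_s,M_r)$. Dropping $C_s$ leaves $P_{s+1,r}$. Dropping $M_r$ leaves $P^+_{s,r-1}$, where the superscript $+$ means that we append $Z_r=C_r+\xi_r$ using an independent draw of $\xi_r$. We call an array of laws $(Q_{s,r})$ \emph{admissible} if $Q_{r+1,r}=P_{r+1,r}$ for all $r$ and
\begin{equation}\label{eq:adm}
Q_{s,r}\ \text{ has marginals }\ Q_{s+1,r}\ \text{ and }\ Q^+_{s,r-1}\qquad\text{for all } s\le r .
\end{equation}

\begin{theorem}\label{thm:set}
Suppose Assumptions \ref{asm:t}--\ref{asm:f} hold.
\begin{enumerate}
\item The identification region of $(P_{s,r})$ is exactly the set of admissible arrays.
\item Admissible arrays can be built freely in increasing order of the lag $r-s$. Whatever choices were made at smaller lags, the two marginals in \eqref{eq:adm} agree on $D_{s,r}$, and any conditional coupling of $C_s$ and $M_r$ given $D_{s,r}$ may be chosen.
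\item The counterfactual law at horizon $H$ is point identified if and only if, for all $s\le r\le H$, with probability one at least one of the conditional laws of $C_s$ and of $M_r$ given $D_{s,r}$ is a point mass.
\end{enumerate}
\end{theorem}

All uncertainty due to confounding therefore consists of one coupling for each pair of a treatment period and a weakly later outcome period. For $S=1$ there is one coupling, which plays the role of the copula of D'Amour (2019) and the rotation matrix of Kang et al.\ (2023). The recursion adapts the vine construction of Joe (1996) and Bedford and Cooke (2002) to the sequence $C_1,\dots,C_S,M_1,\dots,M_S$, with the added requirement that no coupling depend on later treatment shocks. The criterion in part 3 is a property of the observed law. If it holds at all smaller lags, the conditional laws needed at the next lag are identified.

\subsection{Sharp bounds for same-period effects}

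Fix $s$, write $D=D_{s,s}$, and let $p_s$ be the density of $\xi_s$. The average effect of adding $\delta$ to the period $s$ treatments is
\begin{equation}\label{eq:shift}
E\big[a^\top Y_s(T_{<s},T_s+\delta)-a^\top Y_s\big]=E[a^\top M_s\,w],\qquad w=\frac{p_s(\xi_s-\delta)}{p_s(\xi_s)}-1,
\end{equation}
provided $Ew^2<\infty$. If $\xi_s\sim N(0,\Lambda_s)$, differentiating at $\delta=0$ gives the $q\times k$ matrix of average marginal effects $\Theta_s=E[M_s\xi_s^\top]\Lambda_s^{-1}$.

\begin{theorem}\label{thm:bounds}
Suppose Assumptions \ref{asm:t}--\ref{asm:f} hold.
\begin{enumerate}
\item Let $w$ be a fixed square-integrable function of $\xi_s$. The conditional quantile functions $F_D$ of $a^\top M_s$ and $G_D$ of $w$ given $D$ are identified, and the identification region of $E[a^\top M_s\,w]$ is
\[
\left[\,E\int_0^1F_D(x)G_D(1-x)\,dx,\quad E\int_0^1F_D(x)G_D(x)\,dx\,\right].
\]
\item Suppose that in the true model $V(t)$ is free of $t$ and $(U,V,\xi)$ is Gaussian. Then $L=\Var(M_s\mid D)$ and $N=\Var(\Lambda_s^{-1}\xi_s\mid D)$ are nonrandom, and the joint identification region of $\Theta_s$ is
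\[
\Big\{E\big[E(M_s\mid D)\,E(\Lambda_s^{-1}\xi_s\mid D)^\top\big]+L^{1/2}RN^{1/2}\;:\;R\in\mathbb R^{q\times k},\ \|R\|_{\mathrm{op}}\le1\Big\}.
\]
\end{enumerate}
\end{theorem}

In part 2, the interval for $a^\top\Theta_s d$ has half-width $(a^\top La)^{1/2}(d^\top Nd)^{1/2}$. When $S=1$ we have $D=T$, and this is the bias bound in Theorem 1 of Kang et al.\ (2023). With more periods, the form of the bound is unchanged, but both variances are also conditioned on $M_{<s}$ and $C_{>s}$. Regions of this shape are familiar from the matrix completion theorem of Parrott (1978).

\section{Point identification under shared confounding}

\subsection{A necessary and sufficient rank condition}

So far the treatment factors and outcome factors may be unrelated. We now consider the case that motivates factor confounding, in which the same variables lie behind both.

\begin{assumption}[Shared confounders]\label{asm:s}
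For each $s\le H$, the factor $U_s$ is almost surely a function of $(T_{\le s},M_{\le s})$.
\end{assumption}

This holds when $V=U$, as in Wu and Franks (2025) and the simulations of Kang et al.\ (2023). More generally, it holds if some subvector of each $V_s$ is a function of $(T_{\le s},U_{\le s})$ that is injective in $U_s$. Additional outcome factors are allowed. Since $M$ is unobserved, the assumption does not require that a unit's confounders be computable from its data. It is imposed only on the true model, and competing models need not satisfy it.

Consider the rank condition
\begin{equation}\tag{R$_s$}
K_{>s,\ge s}\ \text{ has full column rank,}
\end{equation}
where $K_{>s,\ge s}$ keeps the block rows after period $s$ and the block columns from period $s$ on. It fails exactly when a nonzero confounder path starting in period $s$ moves the treatments in the same way as some shock $\xi_s$ alone. It always fails for $s=S$. When it holds, the appropriate rows $\Pi_s$ of a left inverse give
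\begin{equation}\label{eq:proxy}
\Pi_s\big(Z_{>s}-K_{>s,<s}U_{<s}\big)=U_s+\Pi_s\xi_{>s},
\end{equation}
which generalizes the measurement in Section \ref{sec:motivation}.

\begin{theorem}\label{thm:point}
Suppose the true model satisfies Assumptions \ref{asm:t}--\ref{asm:s}.
\begin{enumerate}
\item If \textup{(R$_s$)} holds for every $s\le H$, the counterfactual law at horizon $H$ is point identified.
\item If \textup{(R$_s$)} fails for some $s\le H$, and $U_{\ge s}$ has a conditional Lebesgue density given $(T_{<s},M_{<s})$, the counterfactual law at horizon $H$ is not point identified.
\end{enumerate}
\end{theorem}

The density condition holds, for example, if $U$ has a density and each $V_s$ is a function of $(T_{\le s},U_{\le s})$. For such models, point identification is decided by $K$ alone. It does not depend on the distribution of the confounders, the form of the dose-response surface, or the length of the carryover. The next result shows that the rank condition almost always holds.

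\begin{proposition}\label{prp:generic}
Let $B$ satisfy the row condition of Assumption \ref{asm:f}.
\begin{enumerate}
\item Condition \textup{(R$_s$)} holds for all $s<S$, unless the lag-one coefficients $(\Psi_{s+1,s})_{s<S}$ lie in the zero set of a nonzero polynomial.
\item In model \eqref{eq:ar} with $b\in\mathbb R^{k\times m}$, condition \textup{(R$_s$)} holds for all $s\le S-m$ if the diagonal entries of $A$ are distinct. It fails for every $s$ if they are all equal.
\end{enumerate}
\end{proposition}

The case $A=0$, which corresponds to treating periods as replicates, is one of the exceptional ones.

\subsection{Identification without a factor model for the outcomes}

Assumption \ref{asm:y} requires additive noise, which is unsuitable for outcomes such as hospitalization counts. We now replace it with
\begin{equation}\label{eq:free}
Y^i_s(t)=h^i_s(t_{\le s},U_{\le s},\eta^i),\qquad (T,U),\ \eta^1,\dots,\eta^q\ \text{ mutually independent},
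\end{equation}
where the functions $h^i_s$ and the laws of the $\eta^i$ are arbitrary. In exchange, $U$ must now account for all dependence between outcome series, and outcomes may not depend on its future values.

We say that $X$ is \emph{complete for $F$ given $G$} if $E[\varphi(F,G)\mid X,G]=0$ implies $\varphi(F,G)=0$ almost surely, for every bounded $\varphi$. Let $Y^{-i}$ denote all outcome series other than the $i$th.

\begin{theorem}\label{thm:free}
Suppose \eqref{eq:free} holds and that, for every $s\le H$,
\begin{enumerate}
\item[(a)] $T_{>s}$ is complete for $U_s$ given $(T_{\le s},U_{<s})$, and
\item[(b)] for each $i$, $Y^{-i}_{<s}$ is complete for $U_{<s}$ given $T$.
\end{enumerate}
Then every specification of the form \eqref{eq:free} with the same laws of $(T,U)$ and $(T,Y)$ has the same law of $(T,U,Y_{\le H})$. In particular, within the class defined by \eqref{eq:free} and Assumptions \ref{asm:t} and \ref{asm:f}.1, the counterfactual law at horizon $H$ is point identified.
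\end{theorem}

The first conclusion uses no linear structure and allows categorical treatments. Each step of the proof inverts a known measurement mechanism, as in Kuroki and Pearl (2014) and Miao et al.\ (2023). The mechanism for the past outcomes is itself supplied by the previous step. Thus neither proxy has to be complete for $U_{\le s}$, and no bridge function is assumed.

\begin{proposition}\label{prp:complete}
Suppose \eqref{eq:free} and Assumptions \ref{asm:t} and \ref{asm:f}.1 hold.
\begin{enumerate}
\item Condition (a) follows from \textup{(R$_s$)}. It also holds if $s<S$, $K$ is block diagonal, and $U_{s+1}=f(U_{\le s})+\zeta$, with $f$ injective in $U_s$ and $\zeta$ light-tailed and independent of $U_{\le s}$.
\item Let $\mu(T,U_{<s})$ be injective in $U_{<s}$. Condition (b) holds for $i$ if $Y^{-i}_{<s}$ equals $\mu$ plus light-tailed noise independent of $(T,U)$. It also holds if, given $(T,U)$, the coordinates of $Y^{-i}_{<s}$ are independent Poisson counts with mean vector $\mu$.
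\end{enumerate}
\end{proposition}

In this class, persistence of the confounder can therefore substitute for persistence of the treatment errors.

\section{Implementation details}

The general results involve deconvolution, but linear effects can be computed from covariances. Suppose that $V=U$ and $M(t)=Gt+\Gamma U$, where $G$ is an arbitrary triangular matrix of lagged effects. Given index sets satisfying Assumption \ref{asm:f}, apply the following steps to the sample covariance matrix of $(T,Y)$.

\begin{enumerate}
\item With $\Sigma=\Cov(T)$, compute the error covariance of each treatment as
\begin{equation}\label{eq:uniq}
\Sigma_{jj}-\Sigma_{jI'}\Sigma_{II'}^{-1}\Sigma_{Ij},
\end{equation}
and symmetrize it. The $LDL^\top$ factorizations of these matrices give $\Psi$ and $\Cov(\xi)$.
\item Set $\Cov(C)=\Cov(Z)-\Cov(\xi)$ and normalize $U=C^I$ for one of the sets $I$. Then $K=\Cov(C,U)\Cov(U)^{-1}$ and $\Cov(T,U)=\Psi\Cov(C,U)$.
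\item Apply \eqref{eq:uniq} to the residual covariance from least squares regression of $Y$ on $T$ to obtain $\Cov(\eta)$. Set $\Cov(M)=\Cov(Y)-\Cov(\eta)$ and $\Cov(M,T)=\Cov(Y,T)$.
\item For $s=1,\dots,H$ in turn, compute $\Cov(M_s,U_{<s})$ from
\[
U_{<s}=\Gamma_{<s,<s}^{\dagger}\big(M_{<s}-G_{<s,<s}T_{<s}\big),
\]
where $\dagger$ denotes the Moore--Penrose inverse. Compute $\Cov(M_s,U_s)$ from \eqref{eq:proxy}, using $\Cov(M_s,\xi_{>s})=0$. Then regress $M_s$ on $(T_{\le s},U_{\le s})$ to obtain block row $s$ of $G$ and $\Gamma$.
\end{enumerate}

\begin{proposition}\label{prp:rootn}
In this linear model, suppose that Assumptions \ref{asm:t}--\ref{asm:f} hold, \textup{(R$_s$)} holds for $s\le H$, and $U$ has finite fourth moments. With $n$ independent units, the estimator of the first $H$ block rows of $G$ is root-$n$ consistent and asymptotically normal.
\end{proposition}

\section{Illustration}

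We evaluate Theorem \ref{thm:bounds} exactly in model \eqref{eq:ar}, with $S=3$ and standard normal shocks. Let $Y_s(t)=g_s(t_{\le s})+\gamma V_s+\eta_s$, where the pairs $(U_s,V_s)$ are independent over time and standard bivariate normal with correlation $\rho$. The target is $a^\top\Theta_2d$.

If $A=0$, only $T_2$ is informative about $(U_2,V_2)$, and the half-width of the sharp interval is
\[
|a^\top\gamma|\,|d^\top b|\;\frac{\sqrt{1+(1-\rho^2)\|b\|^2}}{1+\|b\|^2}.
\]
If $Ab$ is not proportional to $b$, then $D$ is equivalent to $(Z_1,Z_2,U_2,U_3,V_1)$. Given $D$, the variance of $V_2$ is $1-\rho^2$, the shock $\xi_2$ equals $AbU_1$ plus a constant, and the precision of $U_1$ is $(1-\rho^2)^{-1}+\|b\|^2+\|Ab\|^2$. The half-width becomes
\[
|a^\top\gamma|\,|d^\top Ab|\;\frac{1-\rho^2}{\sqrt{1+(1-\rho^2)(\|b\|^2+\|Ab\|^2)}}.
\]
The table gives these half-widths for $b=(1,1,1)^\top$, $d=(0,1,0)^\top$ and $a^\top\gamma=1$.

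\begin{center}
\begin{tabular}{lcccc}
\toprule
$\rho^2$ & 0 & 0.5 & 0.9 & 1\\
\midrule
$A=0$ & 0.500 & 0.395 & 0.285 & 0.250\\
$A=\mathrm{diag}(0.2,0.5,0.8)$ & 0.225 & 0.145 & 0.042 & 0\\
\bottomrule
\end{tabular}
\end{center}

Assumption \ref{asm:s} corresponds to $\rho^2=1$. It cannot be dropped from Theorem \ref{thm:point}, but here a small violation costs only a width of order $1-\rho^2$.

The example also shows why multiple outcomes matter. With a single outcome and no restriction that separates out its noise, the proofs of Theorems \ref{thm:set} and \ref{thm:bounds} apply with $\eta=0$, $\Gamma=I$ and $M=Y$. The noise is then part of $V$, so $\rho^2<1$, and the second-period effect is only partially identified.

\section{Discussion}

We have characterized what factor confounding implies about causal effects in longitudinal data. When treatments and outcomes share their factors, the partial identification found in the one-period model is exceptional. Outside a null set of error dynamics, time order identifies the counterfactual distributions, without any claim that a particular pollutant is harmless for a particular disease.

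The results have limits. Outcomes may not affect later treatments, and treatments may not affect $U$, although they may affect $V$. Exposures before the first period are not modeled, so their influence must be captured by covariates or by latent variables independent of $\xi$. The numbers of factors are taken as known, and the row condition requires $k\ge2m+1$ and $q\ge2\ell+1$. For the data of Section \ref{sec:motivation}, which we have not reanalyzed, this permits two factors on each side. Finally, the error in \eqref{eq:proxy} grows as the rank condition approaches failure. Inference that remains valid near that boundary, and rates for nonparametric estimation, are left open.

\section*{References}
{\small
Anderson, T. W. and Rubin, H. (1956). Statistical inference in factor analysis. \emph{Proc. Third Berkeley Symp.}, 5:111--150.

Bedford, T. and Cooke, R. M. (2002). Vines: a new graphical model for dependent random variables. \emph{Ann. Statist.}, 30:1031--1068.

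Bica, I., Alaa, A. M., and van der Schaar, M. (2020). Time series deconfounder. arXiv:1902.00450.

Bonhomme, S. and Robin, J.-M. (2010). Generalized non-parametric deconvolution with an application to earnings dynamics. \emph{Rev. Econ. Stud.}, 77:491--533.

Cambanis, S., Simons, G., and Stout, W. (1976). Inequalities for $Ek(X,Y)$ when the marginals are fixed. \emph{Z. Wahrsch. Verw. Gebiete}, 36:285--294.

Cinelli, C. and Hazlett, C. (2020). Making sense of sensitivity. \emph{J. R. Stat. Soc. B}, 82:39--67.

Cornfield, J. et al.\ (1959). Smoking and lung cancer. \emph{J. Natl. Cancer Inst.}, 22:173--203.

D'Amour, A. (2019). On multi-cause approaches to causal inference with unobserved confounding. \emph{AISTATS}.

Deaner, B. (2018). Proxy controls and panel data. arXiv:1810.00283.

Flanders, W. D., Strickland, M. J., and Klein, M. (2017). A new method for partial correction of residual confounding in time-series and other observational studies. \emph{Am. J. Epidemiol.}, 185:941--949.

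Hochsprung, T., Runge, J., and Gerhardus, A. (2025). Using time structure to estimate causal effects. arXiv:2504.11076.

Hu, Y. and Shum, M. (2012). Nonparametric identification of dynamic models with unobserved state variables. \emph{J. Econometrics}, 171:32--44.

Joe, H. (1996). Families of $m$-variate distributions with given margins and $m(m-1)/2$ bivariate dependence parameters. \emph{IMS Lecture Notes}, 28:120--141.

Kang, S., Franks, A., Shin, H., Audirac, M., Braun, D., and Antonelli, J. (2023). Partial identification and unmeasured confounding with multiple treatments and multiple outcomes. arXiv:2311.12252.

Kong, D., Yang, S., and Wang, L. (2022). Identifiability of causal effects with multiple causes and a binary outcome. \emph{Biometrika}, 109:265--272.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific J. Math.}, 20:69--76.

Kuroki, M. and Pearl, J. (2014). Measurement bias and effect restoration in causal inference. \emph{Biometrika}, 101:423--437.

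Miao, W., Hu, W., Ogburn, E. L., and Zhou, X.-H. (2023). Identifying effects of multiple treatments in the presence of unmeasured confounding. \emph{J. Amer. Statist. Assoc.}, 118:1953--1967.

Miao, W., Shi, X., and Tchetgen Tchetgen, E. J. (2018). A confounding bridge approach for double negative control inference on causal effects. arXiv:1808.04945.

Parrott, S. (1978). On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem. \emph{J. Funct. Anal.}, 30:311--328.

Saha, A., Bates, S., and Shah, D. (2026). Causal inference with categorical unobserved confounder via mixture learning. arXiv:2605.19006.

Wang, Y. and Blei, D. M. (2019). The blessings of multiple causes. \emph{J. Amer. Statist. Assoc.}, 114:1574--1596.

Wu, J. and Franks, A. (2025). A latent factor panel approach to spatiotemporal causal inference. arXiv:2509.10974.

Ying, A., Miao, W., Shi, X., and Tchetgen Tchetgen, E. J. (2023). Proximal causal inference for complex longitudinal studies. \emph{J. R. Stat. Soc. B}, 85:684--704.

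Zheng, J., D'Amour, A., and Franks, A. (2021). Copula-based sensitivity analysis for multi-treatment causal inference with unobserved confounding. arXiv:2102.09412.

Zhou, Y., Tang, D., Kong, D., and Wang, L. (2024). Promises of parallel outcomes. \emph{Biometrika}, 111.
\par}

\appendix
\section{Technical Details}\label{sec:proofs}

\subsection{Two standard lemmas}

The first lemma is the usual deconvolution argument. The second combines arguments of Anderson and Rubin (1956) and Kotlarski (1967); see also Bonhomme and Robin (2010). We prove the versions we need.

\begin{lemma}\label{lem:dec}
Let $e$ be light-tailed and independent of $(F,G)$.
\begin{enumerate}
\item The laws of $e$ and $(F+e,G)$ determine the law of $(F,G)$.
\item If some function of $(X,G)$ equals $f(F,G)+e$, with $f$ injective in its first argument, then $X$ is complete for $F$ given $G$.
\end{enumerate}
\end{lemma}

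\begin{proof}
The characteristic function $\phi_e$ is real analytic with $\phi_e(0)=1$, so it is nonzero on a dense set. Part 1 follows by dividing characteristic functions and using continuity.

For part 2, suppose $E[\varphi(F,G)\mid X,G]=0$. For every bounded $\psi$ and every $\theta$,
\[
E\big[\varphi\,\psi(G)\exp\{i\theta^\top f(F,G)\}\big]\,\phi_e(\theta)=0 .
\]
The first factor therefore vanishes for all $\theta$, so $E[\varphi\mid f(F,G),G]=0$. An injective Borel map has a Borel inverse on its image, so $\varphi$ is a function of $(f(F,G),G)$. Hence $\varphi=0$.
\end{proof}

\begin{lemma}\label{lem:fa}
Let $X=LF+e$, where $F,e^1,e^2,\dots$ are independent with mean zero, $e$ is light-tailed, $\Cov(F)$ is nonsingular, and $L$ is triangular and satisfies the row condition of Assumption \ref{asm:f}. Then all such representations of the law of $X$, with $F$ of the same dimension, have the same law of $e$. A pair $I,I'$ that is valid in one representation is valid in all of them, and $\Cov(e^j)$ equals \eqref{eq:uniq} with $\Sigma=\Cov(X)$.
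\end{lemma}

\begin{proof}
Fix $j,I,I'$ from one representation. The square matrices $L^I$ and $L^{I'}$ are triangular with invertible diagonal blocks, so $\Sigma_{II'}=L^I\Cov(F)(L^{I'})^\top$ is invertible. In any other representation, the same identity forces all three square factors to be invertible. Hence, in every representation,
\[
L^j(L^I)^{-1}=\Sigma_{jI'}\Sigma_{II'}^{-1}=:J,\qquad X^j-JX^I=e^j-Je^I .
\]
Taking the covariance with $X^j$ gives \eqref{eq:uniq}. Since $e^I$ has mean zero and is independent of $X^j$, for $\theta$ near zero we have
\[
\frac{E[(X^j-JX^I)\exp(i\theta^\top X^j)]}{E[\exp(i\theta^\top X^j)]}
=\frac{E[e^j\exp(i\theta^\top e^j)]}{E[\exp(i\theta^\top e^j)]}
=-i\nabla\log\phi_{e^j}(\theta).
\]
The left side depends only on the law of $X$. It determines $\phi_{e^j}$ near zero, and hence the moments of $e^j$. These determine its law because it is light-tailed.
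\end{proof}

\subsection{Proofs of Propositions 1--4 and Theorems 1--4}

\begin{proof}[Proof of Proposition \ref{prp:basic}]
Lemma \ref{lem:fa} applied to $T$ identifies the law of each error path $(\Psi\xi)^j$. Its covariance is positive definite and has a unique $LDL^\top$ factorization with unit lower triangular factor. This identifies $\Psi$ and then the law of $\xi$.

Lemma \ref{lem:fa} applied to $Y-E[Y\mid T]=\Gamma(V-E[V\mid T])+\eta$ identifies the law of $\eta$. Lemma \ref{lem:dec} then identifies the law of $(Z,M)$. The vector $(Z_{\le r},C_{>r},M_{\le r})$ is a function of $(W,\xi_{\le r})$, so it is independent of $\xi_{>r}$. Since $Z_{>r}=C_{>r}+\xi_{>r}$, Lemma \ref{lem:dec} identifies $P_{r+1,r}$.

For $t\in\mathbb R^{kH}$, let $\pi_t$ be the law of $(C,M_{\le H}(t))$. Let $p>0$ be the density of $\xi_{\le H}$. Since $\xi$ is independent of $W$ and $\det\Psi_{\le H,\le H}=1$, the law of $(T_{\le H},C,M_{\le H})$ is
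\[
p\big(\Psi_{\le H,\le H}^{-1}t-c_{\le H}\big)\,\pi_t(dc,dy)\,dt .
\]
Thus two equivalent models share $P_{1,H}$ if and only if they share $\pi_t$ for almost every $t$. Finally,
\[
\big(Z,Y_{\le H}(t)\big)=\big(C,M_{\le H}(t)\big)+(\xi,\eta_{\le H})
\]
is a sum of independent vectors. By Lemma \ref{lem:dec}, the models share $\pi_t$ if and only if they share the law of $(T,Y_{\le H}(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:set}]
\emph{Part 1.} In any model, $\xi_r$ is independent of $(Z_{<r},C,M_{<r})$. Together with Proposition \ref{prp:basic}, this shows that the array of every equivalent model is admissible.

Conversely, let $Q$ be admissible. Keep $B,\Psi,g,\Gamma$ and the law of $(U,\xi,\eta)$ at their true values. Let $\omega_1,\dots,\omega_S$ be uniform variables, independent of each other and of $(U,\xi,\eta)$, and put $W^*=(U,\omega)$. Choose measurable maps $h_r$ such that $h_r(z_{\le r},c,y_{<r},\omega_r)$ has the conditional law of $M_r$ given $(Z_{\le r},C,M_{<r})=(z_{\le r},c,y_{<r})$ under $Q_{1,r}$. Define recursively
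\[
M^*_r(t)=h_r\big((\Psi^{-1}t)_{\le r},\,C,\,M^*_{<r}(t),\,\omega_r\big).
\]
This is a function of $(t_{\le r},W^*)$.

We claim that $(Z_{\le r},C,M^*_{\le r}(T))$ has law $Q_{1,r}$. For $r=0$, this holds because $Q_{1,0}$ is the true law of $C$. Suppose it holds for $r-1$. Since $\xi_r$ is independent of $(W^*,\xi_{<r})$, the vector $(Z_{\le r},C,M^*_{<r}(T))$ has law $Q^+_{1,r-1}$. By \eqref{eq:adm} this is the corresponding marginal of $Q_{1,r}$, and the choice of $h_r$ proves the claim.

Each $Q_{s,r}$ is a marginal of $Q_{1,r}$, so the construction reproduces the whole array. In particular, $Q_{S+1,S}=P_{S+1,S}$ shows that $(T,M^*(T))$ has the true law of $(T,M)$.

It remains to restore the factor form. The row condition provides a triangular left inverse $\Gamma^-$ of $\Gamma$. Put $V^*(t)=\Gamma^-(M^*(t)-g(t))$, so that $V^*_s(t)$ is a function of $(t_{\le s},W^*)$. Then $(T,M^*(T),V^*(T))$ has the true law of $(T,M,V)$, so $g(T)+\Gamma V^*(T)=M^*(T)$ almost surely. The potential outcomes $g(t)+\Gamma V^*(t)+\eta$ therefore define a model that satisfies Assumptions \ref{asm:t}--\ref{asm:f}, is equivalent to the true one, and has array $Q$.

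\emph{Part 2.} If $s=r$, both laws in \eqref{eq:adm} are marginals of the true $P_{r,r}$, so they agree on $D_{r,r}$. Let $s<r$. By \eqref{eq:adm} at $(s+1,r)$, the law of $D_{s,r}$ under $Q_{s+1,r}$ is $Q^+_{s+1,r-1}$. By \eqref{eq:adm} at $(s,r-1)$, dropping $C_s$ from $Q_{s,r-1}$ leaves $Q_{s+1,r-1}$. Appending $Z_r$ does not involve $C_s$, so the law of $D_{s,r}$ under $Q^+_{s,r-1}$ is also $Q^+_{s+1,r-1}$. The solutions of \eqref{eq:adm} are thus exactly the conditional couplings. The conditionally independent one is always available.

\emph{Part 3.} Suppose the criterion holds, and let $Q$ be admissible. A point mass has only one coupling with any other law. Induction on $r-s$ therefore gives $Q_{s,r}=P_{s,r}$ for all $s\le r\le H$. Proposition \ref{prp:basic} gives point identification.

Suppose instead that the criterion fails at $(s,r)$, with $r\le H$. Then some coordinate of $C_s$ and some coordinate of $M_r$ are both conditionally nondegenerate on an event of positive probability. Couple these two coordinates by applying their conditional quantile functions to one uniform variable. Draw the remaining coordinates of each vector from their conditional law given $D_{s,r}$ and that vector's chosen coordinate. Nondegenerate comonotone variables are dependent, so this coupling differs from the conditionally independent one. At least one of the two differs from $P_{s,r}$, and we take it as $Q_{s,r}$.

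Keep the true laws at all smaller lags and complete the array by part 2. Since $Q_{s,r}$ is a marginal of $Q_{1,H}$, we have $Q_{1,H}\ne P_{1,H}$. Part 1 and Proposition \ref{prp:basic} give an equivalent model with a different counterfactual law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Equation \eqref{eq:shift} follows by conditioning on $(W,\xi_{<s})$ and translating $\xi_s$. For Gaussian $\xi_s$, the weight is differentiable in $L^2$ at $\delta=0$, with gradient $\Lambda_s^{-1}\xi_s$. This justifies the formula for $\Theta_s$.

Since $\xi_s=Z_s-C_s$, the expectation $E[a^\top M_sw]$ depends only on $P_{s,s}$. By Theorem \ref{thm:set}, $P_{s,s}$ ranges over all conditional couplings of the identified laws $P_{s+1,s}$ and $P^+_{s,s-1}$. For square-integrable variables with quantile functions $F$ and $G$, the expected product lies between $\int F(x)G(1-x)\,dx$ and $\int F(x)G(x)\,dx$. The two ends are attained by the countermonotone and comonotone couplings (Cambanis et al., 1976). Apply this given $D$, and extend the couplings of $(a^\top M_s,w)$ to $(M_s,C_s)$ as in the previous proof. Mixtures of the two extreme couplings attain all intermediate values. This proves part 1.

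In part 2, $D$ generates the same $\sigma$-field as the Gaussian vector $(Z_{\le s},C_{>s},V_{<s})$. Given $D$, each of $M_s$ and $\Lambda_s^{-1}\xi_s$ is therefore Gaussian with nonrandom covariance. In any equivalent model, $\Theta_s$ equals the stated center plus $\Delta=E[\Cov(M_s,\Lambda_s^{-1}\xi_s\mid D)]$, and
\[
\begin{pmatrix}L&\Delta\\ \Delta^\top&N\end{pmatrix}\succeq0 .
\]
This is equivalent to $\Delta=L^{1/2}RN^{1/2}$ for some $R$ with $\|R\|_{\mathrm{op}}\le1$. Every such $\Delta$ is attained by a conditionally Gaussian coupling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
\emph{Part 1.} Let $s\le r\le H$. The vector $D_{s,r}$ determines $(T_{<s},M_{<s})$, so it determines $U_{<s}$ by Assumption \ref{asm:s}. It also contains
\[
C_{>s}=K_{>s,<s}U_{<s}+K_{>s,\ge s}U_{\ge s}.
\]
By (R$_s$) it determines $U_{\ge s}$, and hence $C_s$. The criterion of Theorem \ref{thm:set} holds.

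\emph{Part 2.} Let $X=(T_{<s},M_{<s})$, which determines $U_{<s}$. The shock $\xi_s$ has a density and is independent of $(X,U)$. By Bayes' formula, $U_{\ge s}$ still has a density given $(X,Z_s)$. Conditioning on $D_{s,s}$ is the same as conditioning on $(X,Z_s,K_{>s,\ge s}U_{\ge s})$. Given $D_{s,s}$, the vector $U_{\ge s}$ therefore has a density on a translate of $\mathcal N=\ker K_{>s,\ge s}$, which is nonzero because (R$_s$) fails.

The matrix $K_{>s,>s}$ is injective, so every nonzero $u\in\mathcal N$ has $u_s\neq0$. Hence $U_s$ is almost surely nondegenerate given $D_{s,s}$. The same is true of $C_s=K_{s,<s}U_{<s}+B_{ss}U_s$, since $B_{ss}$ is injective. It is also true of $M_s$, since $U_s$ is a function of $(D_{s,s},M_s)$. The criterion of Theorem \ref{thm:set} fails at $(s,s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:generic}]
Write $\Psi_{s+1,s}=\mathrm{diag}(\psi)$. Since $B=\Psi K$, the first block row of $K_{>s,\ge s}$ consists of
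\[
\big[\,B_{s+1,s}-\mathrm{diag}(\psi)B_{ss},\quad B_{s+1,s+1}\,\big]
\]
followed by zeros. If this matrix has rank $2m$, a null vector of $K_{>s,\ge s}$ has $u_s=u_{s+1}=0$, and then vanishes by triangularity. The minor on rows $I\cup I'$ is a polynomial in $\psi$. Its coefficient on $\prod_{j\in I}\psi_j$ is $\pm\det B^I_{ss}\det B^{I'}_{s+1,s+1}\neq0$. The product of these polynomials over $s<S$ proves part 1.

For part 2, failure of (R$_s$) means that some $x\ne0$ has $A^hx$ in the column space of $b$ for $0\le h\le S-s$. If $S-s\ge m$, these vectors are linearly dependent, so their span is a nonzero $A$-invariant subspace of that column space. If $A$ has distinct entries, the span contains the $j$th coordinate vector for some $j$. That vector equals $bu$ for some $u\ne0$, and then $b^Iu=0$ for every $I$ not containing $j$. This contradicts the row condition. If $A$ is a multiple of the identity, any nonzero $x$ in the column space shows that (R$_s$) fails.
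\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $\kappa^i_s(t_{\le s},u_{\le s})$ be the law of $(h^i_r(t_{\le r},u_{\le r},\eta^i))_{r\le s}$. Let $\bar\kappa^i_s$ be its counterpart in the second specification. Given $(T,U)$, the series $Y^i_{\le s}$ are independent with these laws. We show by induction on $s\le H$ that $\kappa^i_s=\bar\kappa^i_s$ almost surely for every $i$. The case $s=0$ is vacuous.

Fix $i$ and a bounded function $f$, and set
\[
\varphi(T_{\le s},U_{\le s})=\int f\,d\kappa^i_s-\int f\,d\bar\kappa^i_s .
\]
Let $\psi=\psi(T,Y^{-i}_{<s})$ be bounded. Then $\psi^*=E[\psi\mid T,U]$ is a function of $(T,U_{<s})$, and by the induction hypothesis it is the same function in both specifications. Conditional independence gives
\[
E\big[f(Y^i_{\le s})\,\psi\big]=E\Big[\psi^*\int f\,d\kappa^i_s\Big],
\]
and likewise with $\bar\kappa^i_s$. The left sides are equal, so $E[\varphi\psi^*]=0$.

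Put $\varphi^*=E[\varphi\mid T,U_{<s}]$. Then $E[\varphi^*\psi]=E[\varphi^*\psi^*]=E[\varphi\psi^*]=0$ for every $\psi$, so $E[\varphi^*\mid T,Y^{-i}_{<s}]=0$. Condition (b) gives $\varphi^*=0$, and condition (a) then gives $\varphi=0$. Letting $f$ range over a countable determining class completes the induction and proves the first conclusion.

Now take two specifications with the same law of $(T,Y)$ that satisfy Assumptions \ref{asm:t} and \ref{asm:f}.1. By Lemmas \ref{lem:dec} and \ref{lem:fa}, they share $\Psi$ and the law of $(T,C)$, and some set $I$ makes $K^I$ invertible in both. Replace $U$ by $C^I=K^IU$ in each. This triangular change of variables preserves \eqref{eq:free}, (a) and (b), and makes the laws of $(T,U)$ equal. The kernels $\kappa^i_H$ and $\bar\kappa^i_H$ thus agree almost surely. Since $T_{\le H}$ has a positive density given $U$, for almost every $t$ they agree at $(t,U_{\le H})$ almost surely. Given $(T,U)$, the law of $Y_{\le H}(t)$ is the product of these kernels, so the counterfactual laws agree.
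\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:complete}]
Under (R$_s$), apply Lemma \ref{lem:dec} to \eqref{eq:proxy}. If $K$ is block diagonal, apply it to
\[
B_{s+1,s+1}^\dagger Z_{s+1}=f(U_{\le s})+\zeta+B_{s+1,s+1}^\dagger\xi_{s+1}.
\]
In both cases the error is light-tailed and independent of $(T_{\le s},U_{\le s})$.

The additive case of part 2 is again Lemma \ref{lem:dec}. In the Poisson case, let $N_j$ be the coordinates of $Y^{-i}_{<s}$, and suppose $E[\varphi(T,U_{<s})\mid T,N]=0$. For bounded $\psi$ and $x_j\in(0,1)$,
\[
0=E\Big[\varphi\,\psi(T)\prod_j(1-x_j)^{N_j}\Big]=E\big[\varphi\,\psi(T)\exp(-x^\top\mu)\big].
\]
A finite signed measure on the nonnegative orthant is zero if its Laplace transform vanishes on an open set. Hence $E[\varphi\mid T,\mu]=0$, and injectivity gives $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:rootn}]
Run the steps at the population covariance matrix. Steps 1 and 2 are correct by Lemma \ref{lem:fa} and the independence of $C$ and $\xi$. The normalization of $U$ is triangular and leaves $G$ unchanged.

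The matrix $\Cov((T,U))$ is nonsingular, because $(T,U)$ is an invertible linear image of $(\xi,U)$. The least squares residual in step 3 is therefore $\Gamma\tilde U+\eta$, where $\tilde U$ has nonsingular covariance and is independent of $\eta$. Thus Lemma \ref{lem:fa} applies there too.

Step 4 is correct by induction on $s$. Indeed, $\Gamma_{<s,<s}$ has full column rank, $M_s$ is independent of $\xi_{>s}$, and $M_s$ is an exact linear function of $(T_{\le s},U_{\le s})$.

Take $\Pi_s$ from the Moore--Penrose inverse of $K_{>s,\ge s}$. Every matrix that is inverted has full column rank, and every matrix that is factorized is positive definite. The output is therefore a smooth function of the covariance matrix near its true value. The sample covariance matrix is asymptotically normal because $(T,Y)$ has finite fourth moments, and the delta method gives the result.
\end{proof}

\end{document}
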